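\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ddef}{\delta_{\mathrm{def}}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{A short proof of the Moser Theorem for symplectic groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of C\'ardenas, Mestre and Struchiner that a deformation of a compact symplectic groupoid is trivial exactly when its deformation cocycle is exact.

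We read the cocycle off the Bott-Shulman-Stasheff differential of one $2$-form on the total space of the deformation. A primitive corrects this form to a multiplicative one, and the flow along the kernel of the corrected form is the trivialization. The flow respects products because the graph of the multiplication is Lagrangian.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we give a short, self-contained proof of the Moser Theorem for symplectic groupoids, due to C\'ardenas, Mestre and Struchiner \cite{CMS}. The only fact about symplectic groupoids that it uses is that the graph of their multiplication is Lagrangian.

Moser's path method \cite{Moser} trivializes a family of geometric structures by integrating a vector field obtained from a cohomological equation. For Lie groupoids the relevant cohomology was constructed by Crainic, Mestre and Struchiner \cite{CrMS}, who deduced the rigidity of compact groupoids. Moser arguments for multiplicative symplectic forms on a fixed groupoid can be found in \cite[Section 8]{PMCT}, \cite[Section 3.2.2]{CabMS} and \cite{Car}.

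In \cite{CMS} the groupoid and the form vary together, and gauge transformations count as equivalences. A deformation $(\tG,\omega)$, with parameter $\e:\tG\to I$, then has a deformation cocycle $\eta$ in a complex of forms along the fibres of $\e$. The result is the following (Theorem 1.1 of \cite{CMS}, made precise there in Theorems 7.6 and 8.5; the definitions are recalled in Section \ref{sec:background}).

\begin{theorem}\label{thm:main}
Let $(\tG,\omega)$ be a deformation of a compact symplectic groupoid, with deformation cocycle $\eta$. Let $J$ be an open interval around $0$ over which $\e:\tG\to I$ is proper. Then the deformation is trivial over $J$ if and only if $\eta$ is exact over $J$.
\end{theorem}

Properness is what compactness has to mean for a family. It is automatic for strict deformations, it holds for small $J$ if the fibres are connected, and it follows from triviality. It is implicit in \cite{CMS}, where the flow out of the central fibre is taken to be onto, and the statement is false without it (Example \ref{ex:proper}). Corollary \ref{cor:central} covers the case where only the central fibre is assumed compact.

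The proof in \cite{CMS} solves for a vector field. To pass between vector fields and forms, it identifies the deformation complex of a Lie groupoid with a complex of $1$-forms, by way of the cotangent groupoid and VB-groupoid cohomology (Proposition 4.1 and Lemma 8.6 there). Separate computations show that $\eta$ is a cocycle (Propositions 7.1 and 8.1). The implication from triviality to exactness is written out for source-constant deformations, by differentiating an equivalence.

Our idea is to solve for a $2$-form instead. The forms $\omega_\e$ on the fibres have many extensions to $\tG$, and a suitable one, $\omega_X$, satisfies
\[(\delta\omega_X,\,d\omega_X)=-d\e\wedge\eta ,\]
where $\delta$ and $d$ are the two Bott-Shulman-Stasheff differentials. So $\eta$ is the failure of $\omega_X$ to be multiplicative and closed, and finding a primitive amounts to choosing a better extension. This leads to a criterion that does not mention deformation cohomology (see Theorem \ref{thm:three}).

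\begin{theorem}\label{thm:ext}
In the setting of Theorem \ref{thm:main}, the deformation is trivial over $J$ if and only if the forms $\omega_\e$ extend to a multiplicative $2$-form $\Omega$ on $\tG|_J$ with
\[d\Omega=d\e\wedge(s^*\alpha-t^*\alpha),\]
for some fibrewise closed $2$-form $\alpha$ on the space of units.
\end{theorem}

The trivialization is the flow along $\ker\Omega$. The whole proof consists of Proposition \ref{prop:key}, Lemma \ref{lem:kernel} and the integration of this flow. It gives both implications, for source-constant and general deformations alike, and it uses no result of \cite{CMS}.

Several of the ingredients are known. Trivializing a family of symplectic manifolds along the kernel of a closed extension is the classical viewpoint on symplectic fibrations \cite{GLSW,GLS}. Multiplicative distributions defined by multiplicative $2$-forms occur in the work of Brahic and Fernandes on coupling Dirac structures \cite{BF}, and in that of Fernandes and Iglesias Ponte on cosymplectic groupoids \cite{FI}; Lemma \ref{lem:kernel} is an analogue for families. The line field $\ker\Omega$ is a multiplicative Ehresmann connection, and Lau and M\u{a}rcu\c{t} \cite{LM} study how such connections relate to local triviality. The link between the deformation complex and the Bott-Shulman-Stasheff complex is pointed out in \cite[Remark 5.5]{CMS}. The final step, which integrates the flow and the gauge term, is the same as in \cite{CMS}. What we add is the displayed identity for $\eta$ and the shorter route that it opens.

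\subsection*{Outline of the paper}
Section \ref{sec:background} contains the definitions. In Section \ref{sec:cocycle} we express the deformation cocycle through extensions of the symplectic forms, and in Section \ref{sec:moser} we prove the two theorems. The examples of Section \ref{sec:examples} account for the precise form of the statement.

\subsection*{Notation and conventions}
For a Lie groupoid $\G\rightrightarrows M$ we write $s,t,m$ for source, target and multiplication, and we identify $M$ with the units. The space of composable pairs is $\G^{(2)}$, with projections $\pr_1,\pr_2$ to $\G$. Division is $\bar m(k,h)=kh^{-1}$, defined when $s(k)=s(h)$. Manifolds are Hausdorff; this too is necessary (Example \ref{ex:proper}).

\section{Background}\label{sec:background}

\subsection{Symplectic groupoids}\label{sec:sympl}
Forms on the nerve of $\G$ carry two commuting differentials \cite{BSS}: the de Rham differential $d$, and the alternating sum $\delta$ of the pullbacks by the face maps. For forms $\alpha$ on $M$ and $\omega$ on $\G$,
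\[\delta\alpha=s^*\alpha-t^*\alpha,\qquad \delta\omega=\pr_1^*\omega-m^*\omega+\pr_2^*\omega .\]
The form $\omega$ is \textbf{multiplicative} if $\delta\omega=0$. If it is also symplectic, $(\G,\omega)$ is a \textbf{symplectic groupoid}. In that case the graph
\[\Gamma=\{(g,h,gh):(g,h)\in\G^{(2)}\}\subset\G^3\]
is Lagrangian for $\omega\oplus\omega\oplus(-\omega)$; this is the original definition \cite{Weinstein}. Indeed, $\delta\omega=0$ says that $\Gamma$ is isotropic. Pulling this equation back by $x\mapsto(1_x,1_x)$ shows that $M$ is isotropic in $\G$, so $\dim\Gamma=2\dim\G-\dim M\geq\frac32\dim\G$.

\subsection{Deformations}
\begin{definition}
A \textbf{deformation} of a symplectic groupoid $(\G,\omega_0)$ consists of a Lie groupoid $\tG\rightrightarrows\tM$, a submersion $\e:\tM\to I$ onto an open interval around $0$ with $\e\circ s=\e\circ t$, and a $2$-form $\omega$ on $\tG$. We require each fibre $(\G_\e,\omega_\e)$ to be a symplectic groupoid, and the fibre over $0$ to be $(\G,\omega_0)$. The deformation is \textbf{strict} if $\tG=\G\times I$ as a manifold over $I$.
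\end{definition}

We also write $\e$ for the induced submersions on the nerve of $\tG$, and for their values. In \cite[Section 3]{CMS}, general deformations are required to satisfy $\delta\omega=0$ on all of $\tG^{(2)}$, and strict ones only on the fibres. We ask for the weaker condition, so as to include both.

\begin{definition}
A deformation is \textbf{trivial over} an open interval $J\ni0$ if there are an isomorphism of Lie groupoids $\Phi:\G\times J\to\tG|_J$ over $J$ and a smooth family of closed $2$-forms $a_\e$ on $M$ such that
\[\Phi_0=\mathrm{id},\qquad a_0=0,\qquad \Phi_\e^*\omega_\e=\omega_0+\delta a_\e .\]
Here $\G\times J\rightrightarrows M\times J$ is the constant family. The deformation is \textbf{trivial} if it is trivial over some such $J$.
\end{definition}

\subsection{The deformation cocycle}
For forms on the nerve of $\tG$, write $\tau\equiv\tau'$ if they have the same restriction to every fibre of $\e$. The equivalence classes are the \textbf{foliated forms}, and $d$ and $\delta$ descend to them. If $Z$ is any vector field with $d\e(Z)=1$, then
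\begin{equation}\label{eq:fol}
\tau\equiv0\quad\Longleftrightarrow\quad d\e\wedge\tau=0\quad\Longleftrightarrow\quad\tau=d\e\wedge i_Z\tau .
\end{equation}

A vector field $X$ on $\tG$ is \textbf{transverse} if it is $s$-projectable and $d\e(X)=1$. One obtains such an $X$ by lifting $\partial_\e$ first to $\tM$ and then through $s$. Put
\[\ddef X(g,h)=X_g-d\bar m(X_{gh},X_h)\in T_g\tG,\qquad (g,h)\in\tG^{(2)} .\]
This vector is \textbf{vertical}, that is, tangent to the fibre of $\e$.

\begin{definition}[{\cite[Section 8.1]{CMS}}]\label{def:cocycle}
The \textbf{deformation cocycle} associated to $X$ is the pair of foliated forms $\eta=(\zeta,-\Lie_X\omega)$, where $\zeta$ is the $1$-form on $\tG^{(2)}$ given by
\[\zeta_{(g,h)}(v,w)=\omega\big(\ddef X(g,h),v\big).\]
It is \textbf{exact} if
\[\eta\equiv D(\theta,\alpha):=(\delta\theta,\,-d\theta-\delta\alpha),\]
where $\alpha$ is a $2$-form on $\tM$ with $d\alpha\equiv0$, and $\theta\equiv i_Y\omega$ for some vertical $s$-projectable vector field $Y$ on $\tG$. It is \textbf{exact over $J$} if this holds on $\tG|_J$.
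\end{definition}

These pairs $(\theta,\alpha)$ are the $1$-cochains of the foliated deformation complex of \cite{CMS}, and $D$ is its differential. For a source-constant deformation one can take $X=\partial_\e$, and exactness is then the smooth exactness of \cite[Theorem 7.6]{CMS}.

\section{The deformation cocycle, revisited}\label{sec:cocycle}

Fix a deformation $(\tG,\omega)$ and a transverse vector field $X$. An \textbf{extension} is a $2$-form $\Omega$ on $\tG$ with $\Omega\equiv\omega$. The extension
\[\omega_X=\omega-d\e\wedge i_X\omega\]
has $X$ in its kernel. By \eqref{eq:fol}, every extension can be written as $\Omega=\omega_X+d\e\wedge\theta$, with $\theta=i_X\Omega$.

\begin{proposition}\label{prop:key}
For every $1$-form $\theta$ on $\tG$, the extension $\Omega=\omega_X+d\e\wedge\theta$ satisfies
\[\delta\Omega=d\e\wedge(\delta\theta-\zeta),\qquad d\Omega=d\e\wedge(\Lie_X\omega-d\theta).\]
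Consequently $\eta\equiv D(\theta,\alpha)$ if and only if $\delta\Omega=0$ and $d\Omega=d\e\wedge\delta\alpha$.
\end{proposition}

\begin{proof}
Multiplication by $d\e$ commutes with $\delta$ and anticommutes with $d$, so it suffices to prove the formulas for $\theta=0$. Both $d\omega_X$ and $\delta\omega_X$ vanish on the fibres. By \eqref{eq:fol}, each is therefore determined by its contraction with a lift of $\partial_\e$.

For $d\omega_X$ use $X$. Since $i_X\omega_X=0$ and $\Lie_Xd\e=0$, we have $i_Xd\omega_X=\Lie_X\omega_X\equiv\Lie_X\omega$.

For $\delta\omega_X$ use the vector field $\hat X(g,h)=(d\bar m(X_{gh},X_h),X_h)$ on $\tG^{(2)}$. Its images under $\pr_1$, $m$ and $\pr_2$ are $X_g-\ddef X(g,h)$, $X_{gh}$ and $X_h$. As $X$ lies in the kernel of $\omega_X$, only the term $-\ddef X$ contributes, and $i_{\hat X}\delta\omega_X\equiv-\zeta$.

The last assertion follows from the two formulas and \eqref{eq:fol}.
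\end{proof}

\begin{remark}
The formal properties of $\eta$ follow too, although we will not need them. For $\theta=0$ the proposition reads $(\delta\omega_X,d\omega_X)=-d\e\wedge\eta$, so the cocycle conditions on $\eta$ are the identities $\delta^2=0$, $d\delta=\delta d$ and $d^2=0$ applied to $\omega_X$. If $Y$ is vertical and $s$-projectable, then $\omega_{X+Y}=\omega_X-d\e\wedge i_Y\omega$. Replacing $X$ by $X+Y$ therefore adds $D(i_Y\omega,0)$ to $\eta$, and the class of $\eta$ does not depend on $X$.

By nondegeneracy of the $\omega_\e$, it also follows that $\eta\equiv D(-i_Y\omega,\alpha)$ if and only if $\ddef(X+Y)=0$ and $\Lie_{X+Y}\omega\equiv\delta\alpha$. These equations express exactness in the vector field model of the deformation complex \cite[Definition 5.1]{CMS}. So Theorem \ref{thm:main} holds in either model.
\end{remark}

\section{Multiplicative extensions and the Moser Theorem}\label{sec:moser}

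Theorems \ref{thm:main} and \ref{thm:ext} are obtained by applying the next result to $\tG|_J$.

\begin{theorem}\label{thm:three}
Let $(\tG,\omega)$ be a deformation with $\e:\tG\to I$ proper, and let $\eta$ be the cocycle associated to any transverse vector field $X$. The following are equivalent.
\begin{enumerate}
\item[(a)] The cocycle $\eta$ is exact.
\item[(b)] There is a multiplicative extension $\Omega$ with $d\Omega=d\e\wedge\delta\alpha$, for some $2$-form $\alpha$ on $\tM$ with $d\alpha\equiv0$.
\item[(c)] The deformation is trivial over $I$.
\end{enumerate}
\end{theorem}

We first prove a lemma, which is pointwise linear algebra. Let $\widetilde\Gamma\subset\tG^3$ be the graph of the multiplication of $\tG$, and $\Gamma_\e$ that of $\G_\e$.

\begin{lemma}\label{lem:kernel}
Let $\Omega$ be a multiplicative extension. There is a unique vector field $R$ on $\tG$ with $i_R\Omega=0$ and $d\e(R)=1$, and $\mathbf R=(R,R,R)$ is tangent to $\widetilde\Gamma$.
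\end{lemma}

\begin{proof}
The manifold $\tG$ has odd dimension and $\Omega$ is nondegenerate on the fibres. So $\ker\Omega$ is a line bundle transverse to the fibres, which gives $R$.

The form $W=\Omega\oplus\Omega\oplus(-\Omega)$ has $\mathbf R$ in its kernel, and it vanishes on $\widetilde\Gamma$ because $\delta\Omega=0$. Let $z\in\Gamma_\e$. Since $\e$ is a submersion on $\widetilde\Gamma\cong\tG^{(2)}$, there is $v\in T_z\widetilde\Gamma$ such that $d\e$ takes the value $1$ on its three components. Then $\mathbf R_z-v$ is tangent to $\G_\e^3$, and it is $W$-orthogonal to $T_z\Gamma_\e$, because $\mathbf R_z$ and $v$ both are. But $\Gamma_\e$ is Lagrangian in $\G_\e^3$ (Section \ref{sec:sympl}). Hence $\mathbf R_z-v\in T_z\Gamma_\e$, and so $\mathbf R_z\in T_z\widetilde\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
(a)$\Rightarrow$(b). If $\eta\equiv D(\theta,\alpha)$, take $\Omega=\omega_X+d\e\wedge\theta$ and apply Proposition \ref{prop:key}.

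(b)$\Rightarrow$(c). The vector field $R$ of Lemma \ref{lem:kernel} lifts $\partial_\e$ through a proper map, so its integral curves run over all of $I$. Flowing out of $\G$ thus gives a diffeomorphism $\Phi:\G\times I\to\tG$ over $I$, with $\Phi_0=\mathrm{id}$. The flow of $\mathbf R$ preserves the closed submanifold $\widetilde\Gamma$, so
\[k=gh\quad\Longleftrightarrow\quad\Phi_\e(k)=\Phi_\e(g)\Phi_\e(h).\]
A groupoid structure is determined by its partial multiplication, so $\Phi$ is an isomorphism of Lie groupoids.

Use $\Phi$ to identify $\tG$ with the constant family. Then $R=\partial_\e$, and contracting the equation in (b) with it gives $\Lie_{\partial_\e}\Omega\equiv\delta\alpha$, that is, $\frac{d}{d\e}\omega_\e=\delta\alpha_\e$. Hence $\omega_\e=\omega_0+\delta a_\e$, with the closed forms $a_\e=\int_0^\e\alpha_\lambda\,d\lambda$.

(c)$\Rightarrow$(a). Use the trivialization to identify $\tG$ with the constant family, so that $\omega_\e=\omega_0+\delta a_\e$. Regard $a$ and $\dot a=\frac{d}{d\e}a$ as forms on $M\times I$ with no $d\e$ component; then $da=d\e\wedge\dot a$ and $d\dot a\equiv0$. The extension $\Omega=\pr_\G^*\omega_0+\delta a$ is multiplicative, and $d\Omega=d\e\wedge\delta\dot a$. By Proposition \ref{prop:key}, $\eta\equiv D(i_X\Omega,\dot a)$. Finally $i_{\partial_\e}\Omega=0$, so $i_X\Omega\equiv i_Y\omega$ for the vertical $s$-projectable vector field $Y=X-\partial_\e$, as Definition \ref{def:cocycle} requires.
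\end{proof}

Properness was used only to integrate $R$. This shows what happens without it.

\begin{corollary}\label{cor:central}
Let $(\tG,\omega)$ be any deformation of a compact symplectic groupoid $\G$.
\begin{enumerate}
\item It is trivial if and only if, over some open interval around $0$, the map $\e:\tG\to I$ is proper and $\eta$ is exact.
\item If $\eta$ is exact near $0$, then for small $J$ some open subgroupoid of $\tG|_J$ containing $\G$ is trivial over $J$. If the deformation is strict or has connected fibres, this subgroupoid is all of $\tG|_J$.
\end{enumerate}
\end{corollary}

\begin{proof}
The projection $\G\times J\to J$ is proper, so (1) and the strict case of (2) follow from Theorem \ref{thm:three}. For the rest of (2), compactness of $\G$ ensures that the flow of $R$ out of $\G$ exists over some $J$. Then $\Phi:\G\times J\to\tG$ is an open embedding, and the proof of (b)$\Rightarrow$(c) applies to its image. The set $\Phi_\e(\G)$ is open and compact in $\G_\e$, so it equals $\G_\e$ when that fibre is connected.
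\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Exactness must hold along the family]
Let $\G=S^1\times S^1\rightrightarrows S^1$ be the trivial bundle of circle groups, with base coordinate $x$ and fibre coordinate $y$. Let $\omega_\e=f(\e)\,dx\wedge dy$ with $f>0$. For $X=\partial_\e$ we get $\eta=(0,-f'(\e)\,dx\wedge dy)$. The base has no nonzero $2$-forms. By Stokes' theorem $\eta$ is exact over $J$ only if $f$ is constant on $J$, and by comparing areas the same is true of triviality.

For $f=1+\e^2$ the cocycle vanishes at $\e=0$, but the deformation is not trivial. So the theorem concerns the foliated class, as in \cite[Theorem 8.5]{CMS}, and not only its value on the central fibre. If $f$ is constant near $0$ but not on $I$, the deformation is trivial while $\eta$ is not exact over $I$. This is why the same interval appears on both sides of Theorem \ref{thm:main}.
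\end{example}

\begin{example}[Properness cannot be dropped]\label{ex:proper}
Let $(\G,\omega_0)$ be a nonempty compact symplectic groupoid, and put
\[\tG=(\G\times\mathbb R)\sqcup\big(\G\times(0,\infty)\big),\]
with $\omega$ pulled back from $\G$. For $X=\partial_\e$ we have $\eta=0$. The deformation is not trivial, since for $\e>0$ the fibre $\G_\e$ has twice as many components as $\G$.

The Hausdorff convention is needed for a similar reason. The line with two origins is a bundle of groups over $\mathbb R$, with fibre $\mathbb Z/2$ over $0$ and trivial fibres elsewhere. It would be a nontrivial deformation, with $\eta=0$, of a compact symplectic groupoid of dimension zero.
\end{example}

\end{document}
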